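\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks[1]

\title{Largest families with no perfect matching and no small blocking set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n=ks$. Frankl asked how large a family of $k$-subsets of $\{1,\dots,n\}$ can be if it has no perfect matching, although any $j<b$ elements can be covered by $j$ disjoint members. Earlier work treats the case where $s$ is sufficiently large in terms of $k$ and $b$. We give the exact answer for all $s$ and $b$ when $k$ exceeds an absolute constant, and for every $k\ge3$ when $s\ge Cb$, where $C$ is an absolute constant. In the latter range the maximum is $\binom nk-\sum_{i=0}^{b-1}\binom{n-ik-1}{k-1}+b-1$. This proves conjectures of Frankl and Singhal, after a necessary correction to the extremal family, and disproves a conjecture of Singhal for $k=3$.
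\end{abstract}

\section{Introduction}
Let $n=ks$, and let $\mcF$ be a family of $k$-subsets of $[n]=\{1,\dots,n\}$. A \textit{matching} is a set of pairwise disjoint members of $\mcF$, and it is \textit{perfect} if it has $s$ members. By a theorem of Kleitman \cite{kleitman}, a family without a perfect matching has at most $\binom{n-1}{k}$ members. For $s\ge3$, equality holds only for the \textit{trivial} families, which consist of all $k$-sets avoiding one element \cite{frankl-shifting}.

To exclude such local obstructions, call $B\subset[n]$ a \textit{blocking set} if $|B|\le s$ and no matching of size $|B|$ covers $B$. A family has a blocking set exactly when it has no perfect matching.

\begin{question}[Frankl \cite{frankl-main}]\label{q:main}
Given $1\le b\le s$, how large can $\mcF$ be if it has no perfect matching and all of its blocking sets have size at least $b$?
\end{question}

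The following family will turn out to be the answer in most cases.

\begin{example}\label{ex:opt}
Take disjoint $k$-sets $A_1,\dots,A_b\subset[n]$ and elements $v_i\in A_i$. Starting from all $k$-sets, delete for each $i$ those that contain $v_i$ and are disjoint from $A_1\cup\dots\cup A_{i-1}$. Then put back $A_1,\dots,A_{b-1}$. Call the result $\mc E^*(k,n,b)$. A perfect matching would have to use $A_1,\dots,A_{b-1}$, one after another, and could then not cover $v_b$. No blocking set has size less than $b$ (see Section~\ref{sec:constr}), and
\[|\mc E^*(k,n,b)|=\binom nk-\sum_{i=0}^{b-1}\binom{n-ik-1}{k-1}+b-1.\]
\end{example}

Frankl \cite{frankl-main} answered Question~\ref{q:main} for $b=2$ and $s\ge s_0(k)$, and conjectured an extremal family for all $b$ and $s\ge s_0(k,b)$. Singhal \cite{singhal} treated this conjecture when $k\ge100$ or $k\ge\max\{b+1,6\}$, again for $s\ge s_0(k,b)$. He conjectured that it holds for all $k\ge4$, with $s_0$ independent of $k$. For $k=3$ he conjectured instead the optimality of the family $\mc E'$ of all triples $F$ with $|F\cap[b]|\le|F\cap[b+1,2b-1]|$. Recently Wen and Lv \cite{wen-lv} settled the case $b=2$, $k\ge4$, $n\ge100k$ under the stronger assumption that $\mcF$ has no perfect \textit{fractional} matching.

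These conjectures need a correction. Frankl's family $\mc E(k,n,b)$, as it is defined in the arXiv version of \cite{singhal}, consists of the members of $\mc E^*(k,n,b)$ that contain at most one $v_i$. The last step of the proof there uses that this family is maximal. But when $k,b\ge3$, it omits the members of $\mc E^*(k,n,b)$ that contain $v_2$, $v_3$ and an element of $A_1\setminus\{v_1\}$. Thus the bound $|\mc E(k,n,b)|$ is too small, by $\Theta(n^{k-3})$ for fixed $k$ and $b$, and the theorem of \cite{singhal} should be read with $\mc E^*$ in place of $\mc E$. Also $|\mc E^*(3,n,b)|-|\mc E'|=\binom{b-1}{3}$ by \eqref{eq:U3} below, so the conjecture for $k=3$ is false when $b\ge4$.

Our main theorem proves the corrected conjectures, including the case $k=3$. For large $k$, it answers Question~\ref{q:main} completely.

\begin{thm}\label{thm:main}
There are absolute constants $C$ and $k_0$ with the following property. Let $k\ge3$, $1\le b\le s$ and $n=ks$. Let $\mcF$ be a family of $k$-subsets of $[n]$ with no perfect matching and no blocking set of size less than $b$.
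\begin{enumerate}
\item[(a)] If $s\ge Cb$, or if $k\ge k_0$ and $s\ge b+2$, then
\[|\mcF|\le|\mc E^*(k,n,b)|.\]
When $k\ge4$, equality holds only if $\mcF$ is isomorphic to $\mc E^*(k,n,b)$.
\item[(b)] If $k\ge k_0$, $s\ge3$ and $b\in\{s-1,s\}$, then $|\mcF|\le|\mc E^*(k,n,s)|+k-1$, and this bound is attained.
\end{enumerate}
\end{thm}

For $s\le2$ the answer is Kleitman's bound, since $|\mc E^*(k,2k,2)|=\binom{2k-1}k$. One ingredient of the proof is a minimum degree condition that holds with no assumption on the size of $n$.

\begin{thm}\label{thm:dirac}
Let $c_0=10^{-8}$ and $n=ks$. If every element of $[n]$ lies in at least $(1-c_0)\binom{n-1}{k-1}$ members of $\mcF$, then $\mcF$ has a perfect matching.
\end{thm}

Daykin and H\"aggkvist \cite{daykin-haggkvist} proved this with $1/k$ in place of $c_0$. Ferber and Jain \cite{ferber-jain} obtained an absolute constant when $n$ is large in terms of $k$.

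Our proof does not use shifting. After some preliminaries, we reduce Theorem~\ref{thm:main} in Section~\ref{sec:red} to a Hall-type criterion for perfect matchings. We prove Theorem~\ref{thm:dirac} in Section~\ref{sec:dirac} by repeatedly doubling the uniformity. We then prove the criterion for large $k$ in Section~\ref{sec:large}, and for each remaining $k$ in Section~\ref{sec:small}. The last of these arguments builds on two ideas from \cite{singhal}: passing to a graph of pairs with large codegree, and removing from it a set that violates a Hall-type condition.

\section{Definitions and preliminary observations}
Elements of $[n]$ are \textit{vertices}, members of $\mcF$ are \textit{edges}, and all other $k$-sets are \textit{missing}. The \textit{degree} of a vertex is the number of edges containing it. We write $m$ for the number of missing sets, and $m(S)$ for the number of missing sets that meet $S$. The restriction of $\mcF$ to the complement of a set $A$ is $\mcF-A$. The \textit{density} of a family of $a$-subsets of $V$ is its size divided by $\binom{|V|}a$. Put
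\[D_j=\binom{jk-1}{k-1},\qquad T(s,d)=\sum_{i=0}^{\min\{d,s\}-1}(D_{s-i}-1).\]
Thus Kleitman's theorem says that $m\ge D_s$ if there is no perfect matching, and $\mc E^*(k,n,b)$ has $T(s,b)+1$ missing sets. We will often use that $T(s,j+d)=T(s,j)+T(s-j,d)$ and that
\begin{equation}\label{eq:decay}
D_{s-i}\le(1-i/s)^{k-1}D_s\le e^{-(k-1)i/s}D_s.
\end{equation}

A \textit{greedy order} of the vertices is obtained by choosing, for $j=1,2,\dots$, a new vertex $u_j$ that lies in the largest number $\Delta_j$ of missing sets avoiding $u_1,\dots,u_{j-1}$. Then $\Delta_1\ge\Delta_2\ge\cdots$, so
\begin{equation}\label{eq:greedy}
j\Delta_j\le m(\{u_1,\dots,u_j\})\le m.
\end{equation}

\subsection{The constructions}\label{sec:constr}
Let $\mcF$ be a family on $n-k$ vertices, let $A$ be a set of $k$ new vertices, and let $v\in A$. The \textit{extension} of $\mcF$ consists of $\mcF$, the set $A$, and all $k$-sets that meet $A$ but avoid $v$. It has $D_s-1$ more missing sets than $\mcF$, and it has a perfect matching only if $\mcF$ does.

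\begin{fact}\label{fact:ext}
Let $b\le s$. If $\mcF$ has no blocking set of size less than $b-1$, then its extension has none of size less than $b$.
\end{fact}
\begin{proof}
Let $0<|S|=j<b$ and choose $x\in S$, taking $x\in A$ if possible. Cover $S\setminus(A\cup\{x\})$ by $j-1$ disjoint edges of $\mcF$. If $x$ lies in one of them or in $A$, add $A$. Otherwise add $(A\setminus\{v\})\cup\{x\}$.
\end{proof}

The family $\mc E^*(k,n,b)$ arises from a trivial family by $b-1$ extensions, so it has no blocking set of size less than $b$.

\begin{example}\label{ex:tail}
Let $k\ge3$. Split $3k$ vertices into sets $Y$ and $Z$ of sizes $2k-1$ and $k+1$, and fix $u\in Z$. Let the missing sets be the $k$-subsets of $Y$ and the $k$-sets that contain $u$ and meet $Y$. There are $D_3+D_2-k$ of them. An edge containing $u$ leaves only one vertex of $Z$ uncovered, so there is no perfect matching. For $z\in Z\setminus\{u\}$ and a $(k-1)$-set $Y'\subset Y$, the edges $Z\setminus\{z\}$ and $Y'\cup\{z\}$ cover $Z\cup Y'$. Hence there is no blocking set of size less than $3$. After $s-3$ extensions we obtain a family with $T(s,s)+2-k$ missing sets and no blocking set of size less than $s$. It attains the bound in Theorem~\ref{thm:main}(b).
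\end{example}

\subsection{Random disjoint sets}\label{sec:tools}
We recall some standard facts about the Johnson scheme; see \cite{godsil-meagher}. For $a\le n/2$, the space of real functions on the $a$-subsets of $[n]$ is an orthogonal sum $V_0\oplus\dots\oplus V_a$. Here $V_0$ consists of the constants, $V_1$ consists of the functions $A\mapsto\sum_{x\in A}w_x$ with $\sum_x w_x=0$, and $V_i$ contains
\[\chi_i(A)=\prod_{j=1}^i\big(1_{2j-1\in A}-1_{2j\in A}\big).\]
Any operator that commutes with permutations of $[n]$ acts on each $V_i$ as a scalar. Given a function $f$, we write $f_i$ for its component in $V_i$, and $W_i=\E f_i^2$.

The average of $\chi_i$ over the $a'$-sets disjoint from an $a$-set $A$ is $(-1)^i\frac{(a')_i}{(n-a)_i}\chi_i(A)$, where $(x)_i$ is the falling factorial. This has two consequences for $n=ks$ and $s\ge3$.

\begin{fact}\label{fact:spec}
\begin{enumerate}
\item[(i)] For random disjoint $k$-sets $A,A'\subset[n]$ we have $\E f(A)f(A')=\sum_i\theta_iW_i$, where $\theta_i=(-1)^i(k)_i/(n-k)_i$. In particular $\theta_1=-1/(s-1)$, and $\theta_i\ge-(s-1)^{-3}$ for $i\ge2$.
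\item[(ii)] Let $\mc A$ and $\mc B$ be families of $(k-1)$-subsets and of $k$-subsets of an $(n-1)$-set, with densities $\alpha$ and $\beta$. A random disjoint pair lies in $\mc A\times\mc B$ with probability at most $\alpha\beta+\sqrt{\alpha\beta}/(s-1)$.
\end{enumerate}
\end{fact}

Indeed, in (ii) the nontrivial squared singular values of the averaging operator are $\frac{(k)_i}{(n-k)_i}\cdot\frac{(k-1)_i}{(n-k-1)_i}\le(s-1)^{-2}$. A bound of this type is also used in \cite{wen-lv}. We will further need Filmus's version of the Friedgut--Kalai--Naor theorem.

\begin{thm}[{\cite[Theorem 3.1]{filmus}}]\label{thm:fkn}
Let $2\le k\le n/2$, and let $f$ be a $\{0,1\}$-valued function on the $k$-subsets of $[n]$ with $\sum_{i\ge2}W_i\le\varepsilon$. There is a set $J$ with $|J|\le\max\{1,O(\sqrt\varepsilon\,n/k)\}$ such that $f$ or $1-f$ agrees with the indicator of meeting $J$ outside a family of density $O(\varepsilon)$. The implied constants are absolute.
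\end{thm}

The next lemma is a special case of a result of Barthe, Cordero-Erausquin, Ledoux and Maurey \cite[Section 4.2.2]{bclm}, which extends an inequality of Carlen, Lieb and Loss \cite{cll}. We include their argument.

\begin{lemma}\label{lem:cll}
Let $E_1,\dots,E_t$ be uniformly random disjoint $a$-subsets of $[n]$, and let $X$ be the number of them in a given family of density $\alpha$. Then $\E z^X\le(1+(z^2-1)\alpha)^{t/2}$ for all $z\ge0$.
\end{lemma}
\begin{proof}
By continuity we may take $z>0$. Write $E_i=\sigma(I_i)$, where $\sigma$ is a random permutation and the $I_i$ are fixed disjoint sets. Let $\Lambda g(\sigma)=\sum_\tau(g(\sigma\tau)-g(\sigma))$, summed over all transpositions. For $x\ge0$, let $g_i$ be the result of applying $e^{x\Lambda}$ to the function which is $z^2$ if $E_i$ is in the family and $1$ otherwise. Transpositions form a conjugacy class, so $g_i$ depends only on $E_i$. Hence replacing $\sigma$ by $\sigma\tau$ changes at most two factors of $\Phi=\prod_i\sqrt{g_i}$. The AM--GM inequality gives $\Lambda\Phi\le\Phi\sum_i\Lambda g_i/(2g_i)=\partial_x\Phi$. As $\E\Lambda\Phi=0$, the quantity $\E\Phi$ is nondecreasing in $x$. Compare $x=0$ with $x\to\infty$.
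\end{proof}

\section{Reduction to a Hall-type criterion}\label{sec:red}
Let $\iota=0$ if $k=3$, and $\iota=1$ if $k\ge4$. We will prove the following two propositions, for suitable absolute constants $C,k_0\ge4$. Neither mentions blocking sets.

\begin{prop}\label{prop:hall}
Let $k\ge3$ and $2\le b\le s$. Suppose either that $s\ge Cb$, or that $k\ge k_0$ and $s\ge4$. If every vertex has degree at least $2$, and
\[m(S)\le T(s,\min\{|S|,b\})+\iota\qquad\text{for all }S\subset[n],\]
then $\mcF$ has a perfect matching.
\end{prop}

\begin{prop}\label{prop:three}
Let $k\ge k_0$ and $s=3$. If $\mcF$ has no perfect matching and no vertex of degree $0$, then $m\ge D_3+D_2-k$.
\end{prop}

We first deduce Theorem~\ref{thm:main} from them. For $a\in\{0,1\}$, call $S$ \textit{$a$-heavy} if $|S|<b$ and $m(S)\ge T(s,|S|)+a$. The empty set is $0$-heavy.

Suppose that an $a$-heavy set exists, and let $S$ be a largest one, of size $j$. Since $S$ is not a blocking set, it is covered by $j$ disjoint edges. Let $\mcF'$ be the restriction of $\mcF$ to the uncovered vertices, and put $s'=s-j$ and $b'=b-j\ge1$. Then $\mcF'$ has no perfect matching. Writing $m'$ for counts in $\mcF'$, we have $m(S\cup S')\ge m(S)+m'(S')$. So the choice of $S$ gives
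\begin{equation}\label{eq:max}
m'(S')<T(s',|S'|)\qquad\text{whenever }0<|S'|<b'.
\end{equation}
In particular, if $b'\ge2$ then all degrees in $\mcF'$ are at least $2$.

In case (a), we claim that $m'>T(s',b')$. For $b'=1$ this is Kleitman's theorem. For $b'\ge2$ we have $s'\ge Cb'$, or $k\ge k_0$ and $s'\ge b'+2\ge4$. If the claim failed, then \eqref{eq:max} and Proposition~\ref{prop:hall} would give a perfect matching of $\mcF'$. Therefore
\begin{equation}\label{eq:heavy}
m\ge m(S)+m'\ge T(s,b)+1+a.
\end{equation}
Taking $a=0$ proves the bound in (a).

In case (b) take $a=0$, and note that $T(s',b')=T(s',s')$ because $b'\ge s'-1$. We have $m'\ge T(s',s')+2-k$. This follows from Kleitman's theorem if $s'\le2$, from Proposition~\ref{prop:three} if $s'=3$, and from Proposition~\ref{prop:hall} as above if $s'\ge4$. Hence $m\ge T(s,s)+2-k$, which with Example~\ref{ex:tail} proves (b).

Finally, suppose that $k\ge4$ and equality holds in (a). We use induction on $b$; the case $b=1$ is the equality case of Kleitman's theorem. Let $b\ge2$. By \eqref{eq:heavy} there is no $1$-heavy set, so Proposition~\ref{prop:hall} shows that some vertex $v$ has degree at most $1$. As $\{v\}$ is not blocking, $v$ lies in a unique edge $A$. The family $\mcF-A$ has no perfect matching. It has no blocking set of size less than $b-1$, since adding $v$ to one would give a blocking set of $\mcF$. It has at most $m-(D_s-1)=T(s-1,b-1)+1$ missing sets. By induction it is isomorphic to $\mc E^*(k,n-k,b-1)$, and then every missing set of $\mcF$ that meets $A$ contains $v$. So $\mcF$ is the extension of $\mcF-A$, as required.

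\section{Families of large minimum degree}\label{sec:dirac}
In this section we prove Theorem~\ref{thm:dirac}. For a family $\mcH$ of $a$-subsets of $[n]$, let $\mu(\mcH)$ be its density and let $h(\mcH)=\max_x\Pr[A\in\mcH\mid x\in A]$, where $A$ is a random $a$-set. Note that $\mu(\mcH)\le h(\mcH)$. Let $\mcH^{(2)}$ be the family of $2a$-sets $U$ such that every splitting of $U$ into two $a$-sets has a part in $\mcH$.

\begin{lemma}\label{lem:double}
If $33a\le n$ and $h(\mcH)\le10^{-7}$, then $\mu(\mcH^{(2)})\le\mu(\mcH)/2$ and $h(\mcH^{(2)})\le h(\mcH)+2\mu(\mcH)$.
\end{lemma}
\begin{proof}
Write $\mu=\mu(\mcH)$ and $h=h(\mcH)$, and let $f$ be the indicator of $\mcH$. Split a random $2a$-set containing $x$ at random. The part containing $x$ is in $\mcH$ with probability at most $h$, and the other part with probability at most $\mu/(1-a/n)\le2\mu$. This proves the second bound.

For the first, we begin by bounding $W_1$. Write $f_1(A)=\sum_{x\in A}w_x$ with $\sum_xw_x=0$, and let $\sigma^2=\frac1n\sum_xw_x^2$. Then
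\[\Pr[A\in\mcH\mid x\in A]-\mu=\frac{n-a}{n-1}\,w_x,\qquad W_1=\frac{n-a}{n-1}\,a\sigma^2.\]
So $|w_x|\le2h$ and $a\sigma^2\le2W_1$. The expectation of a convex function of a sample sum does not decrease if we sample with replacement \cite[Theorem 4]{hoeffding}. Since $W_1\le\mu\le h$, this gives $\E f_1^4\le4h^2a\sigma^2+3a^2\sigma^4\le20h\mu$. By H\"older's inequality,
\begin{equation}\label{eq:W1}
W_1=\E ff_1\le\mu^{3/4}(20h\mu)^{1/4}=(20h)^{1/4}\mu.
\end{equation}

Next we restrict to a random subcube, as in \cite{filmus}. Choose $a$ disjoint pairs of vertices at random, with union $U$. Let $A$ consist of a random vertex from each pair. Let $A'$ also take one vertex from each pair, agreeing with $A$ independently with probability $\rho=1/32$. Given the pairs, $A$ is a uniform point of the cube $\{0,1\}^a$, and the step from $A$ to $A'$ has eigenvalues $(2\rho-1)^i\ge2\rho-1$. If $U\in\mcH^{(2)}$, then $f$ has mean $\alpha\ge1/2$ on this cube, so the conditional expectation of $f(A)f(A')$ is at least
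\[\alpha^2-(1-2\rho)\alpha(1-\alpha)\ge2\rho\alpha^2\ge\rho/2.\]

On the other hand, without conditioning, the step from $A$ to $A'$ acts on $V_i$ as a scalar $\lambda_i$. Evaluate it on $\chi_i$ at a set $A$ that contains $1,3,\dots,2i-1$ and avoids $2,4,\dots,2i$. We see that $|\lambda_i|$ is at most the probability that $A'$ meets each of $\{1,2\},\dots,\{2i-1,2i\}$. Now $A'$ keeps each vertex of $A$ with probability $\rho$, and its other vertices lie in the independent random set $U\setminus A$. Since $a/(n-a)\le\rho$, we get $|\lambda_1|\le2\rho$ and $|\lambda_i|\le4\rho^2$ for $i\ge2$. Therefore
\[\tfrac\rho2\,\mu(\mcH^{(2)})\le\E f(A)f(A')\le\mu^2+2\rho W_1+4\rho^2\mu.\]
By \eqref{eq:W1}, $\mu(\mcH^{(2)})\le\big(64h+4(20h)^{1/4}+\tfrac14\big)\mu\le\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Let $\mcH_j$ be the family of $2^jk$-sets that cannot be partitioned into edges. Then $h(\mcH_0)\le c_0$ and $\mcH_{j+1}\subset\mcH_j^{(2)}$. Let $J\ge0$ be least with $33\cdot2^J>s$. By Lemma~\ref{lem:double} and induction, $\mu(\mcH_j)\le2^{-j}c_0$ and $h(\mcH_j)\le(5-2^{2-j})c_0$ for all $j\le J$. Write $s$ as a sum of at most $32$ copies of $2^J$ and some distinct smaller powers of $2$. Partition $[n]$ at random into parts whose sizes are $k$ times these summands. With probability at least $1-34c_0>0$, every part can be partitioned into edges.
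\end{proof}

\section{$k$ large}\label{sec:large}
We now prove Proposition~\ref{prop:three}, and Proposition~\ref{prop:hall} for $k\ge k_0$. If no suitable $k_0$ exists, there is a sequence of counterexamples with $k\to\infty$. All asymptotic notation in this section refers to such a sequence, along which $s\ge3$ varies arbitrarily. Passing to a subsequence, we assume that either $k=O(s)$ or $k/s\to\infty$, and that either $s$ is constant or $s\to\infty$.

\subsection{Finding a vertex of small degree}
We use one lemma when $k/s\to\infty$ and another when $k=O(s)$.

\begin{lemma}\label{lem:stab}
Suppose that $s\ge3$, that $\mcF$ has no perfect matching, and that $m\le(1+\eta)D_s$ with $\eta=o(1)$. Then some vertex has degree at most $4\eta D_s/s$.
\end{lemma}
\begin{proof}
Let $f$ be the indicator of the missing sets, so $1/s\le\E f\le(1+\eta)/s$. Let $X$ be the number of missing sets in a random partition of $[n]$ into $k$-sets. Then $X\ge1$ and $\E(X-1)\le\eta$. Lemma~\ref{lem:cll} gives $\E2^X=O(1)$, so
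\[\operatorname{Var}X\le\E(X-1)^2\le\big(\E(X-1)\cdot\E(X-1)^3\big)^{1/2}=o(1).\]
By Fact~\ref{fact:spec}(i), $\operatorname{Var}X=s\sum_{i\ge1}(1+(s-1)\theta_i)W_i\ge\frac34s\sum_{i\ge2}W_i$. Thus Theorem~\ref{thm:fkn} applies with $\varepsilon=o(1/s)$. A random $k$-set meets the resulting set $J$ with probability at most $|J|/s\le1/3+o(1)$, so it is $f$, and not $1-f$, that is approximated. Since $\E f\sim1/s$, we must have $|J|=1$. So some vertex $u$ has degree $\alpha D_s$ with $\alpha=o(1)$. We may assume $\alpha>0$.

Let $\beta$ be the density of the missing sets among the $(s-1)D_s$ $k$-sets avoiding $u$. Then $(s-1)\beta\le\eta+\alpha=o(1)$. For each edge $A\ni u$, Kleitman's theorem shows that at least a $1/(s-1)$ fraction of the $k$-sets disjoint from $A$ are missing. By Fact~\ref{fact:spec}(ii),
\[\frac\alpha{s-1}\le\alpha\beta+\frac{\sqrt{\alpha\beta}}{s-1},\]
whence $\beta\ge(1-o(1))\alpha$. So $\eta\ge\big((1-o(1))(s-1)-1\big)\alpha\ge s\alpha/4$.
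\end{proof}

\begin{lemma}\label{lem:posa}
Suppose that $k=O(s)$, that $\mcF$ has no perfect matching, and that $m(S)\le T(s,|S|)+O(D_s/s)$ uniformly for $S\subset[n]$. Then some vertex has degree $o(D_s/s)$.
\end{lemma}
\begin{proof}
Otherwise we may assume that all degrees are at least $\varepsilon D_s/s$ for a fixed $\varepsilon>0$. Note that $s\to\infty$, and that $m=O(1+s/k)D_s=o(sD_s)$ by \eqref{eq:decay}. Let $K$ be a large constant and $l=\lfloor s/K\rfloor$. Take a greedy order and put $L=\{u_1,\dots,u_l\}$. We will cover $L$ by a random matching and apply Theorem~\ref{thm:dirac} to what remains.

For $j\le l$, let $\mc L_j$ be the family of $(k-1)$-sets $E$ that avoid $u_1,\dots,u_j$ and satisfy $E\cup\{u_j\}\in\mcF$. Let $\alpha_j$ be its density in $[n]$. Then $\alpha_1\ge\varepsilon/(2s)$. Since $k>K$, \eqref{eq:decay} gives $D_{s-i}\le(1-Ki/(2s))D_s$ for $i\le l$. So \eqref{eq:greedy} gives $\Delta_j\le(1-K(j-1)/(4s)+O(1/s))D_s$, and
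\[|\mc L_j|=\binom{n-j}{k-1}-\Delta_j\ge\Big(1-\frac{j-1}s\Big)D_s-\Delta_j\ge\big((K/4-1)(j-1)-O(1)\big)\frac{D_s}s.\]
Here the implied constant does not depend on $K$. Hence $\alpha_j\ge Kj/(20s)$ for $2\le j\le l$.

Choose disjoint $(k-1)$-sets $E_1,\dots,E_s\subset[n]$ at random, and let $X_j$ be the number of them in $\mc L_j$. Lemma~\ref{lem:cll}, with $z=0$ and $z=1/2$, gives
\[\Pr[X_1=0]\le e^{-\varepsilon/4},\qquad\Pr[X_j<j]\le2^je^{-3Kj/160}\quad(2\le j\le l).\]
For $K$ large, it follows that with probability bounded away from $0$ we have $X_j\ge j$ for all $j\le l$. In that case go through $j=1,\dots,l$. Whenever $u_j$ is not yet covered, take the edge $E_i\cup\{u_j\}$ for some unused $E_i\in\mc L_j$. These edges are disjoint, since the members of $\mc L_j$ avoid the earlier vertices. Their union is $L\cup E_I$, where $E_I=\bigcup_{i\in I}E_i$ and $|I|\le l$.

For $x\notin L$, let $\mcH_x$ be the family of $(k-1)$-sets $E$ such that $E\cup\{x\}$ is a missing $k$-set disjoint from $L$. By \eqref{eq:greedy}, $|\mcH_x|\le\Delta_{l+1}\le m/(l+1)=o(D_s)$. For each fixed $I$ with $|I|\le l$, let $\beta_{x,I}$ be the density of the restriction of $\mcH_x$ to $[n]\setminus E_I$. Given $(E_i)_{i\in I}$, the expected number of the other $E_i$ that lie in $\mcH_x$ is at least $\beta_{x,I}s/2$. Jensen's inequality and Lemma~\ref{lem:cll}, with $z=32^{4/c_0}$, give
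\[\E z^{\beta_{x,I}s/2}\le(1+o(1))^{s/2}\le2^s,\qquad\text{so}\qquad\Pr[\beta_{x,I}\ge c_0/2]\le16^{-s}.\]
There are at most $n2^s=O(s^22^s)$ pairs $(x,I)$. So with probability $1-o(1)$, all $\beta_{x,I}$ are less than $c_0/2$.

Fix an outcome in which both events hold. At most a fraction $2(l+1)/s\le1/2$ of the $(k-1)$-subsets of $[n]\setminus E_I$ meet $L\cup\{x\}$. Hence in $\mcF-(L\cup E_I)$, at most a $c_0$ fraction of the $k$-sets containing any vertex $x$ are missing. Theorem~\ref{thm:dirac} completes our matching to a perfect matching, a contradiction.
\end{proof}

We need the degree to be small compared with $D_{s-1}$, which may be much less than $D_s$.

\begin{lemma}\label{lem:t}
Suppose that $s\ge3$, that $\mcF$ has no perfect matching, and that $m(S)\le T(s,|S|)+1$ for all $S$. Then the minimum degree $t$ satisfies both $t=O(D_{s-1}/s)$ and $t=o(D_{s-1})$.
\end{lemma}
\begin{proof}
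If $k=O(s)$, then $D_s=O(D_{s-1})$, and we apply Lemma~\ref{lem:posa}. If $k/s\to\infty$, then \eqref{eq:decay} gives $m\le D_s+2D_{s-1}=(1+o(1))D_s$, so $t=O(D_{s-1}/s)$ by Lemma~\ref{lem:stab}. It remains to prove the second bound when $s$ is constant and $t>0$.

Let $u$ have degree $t$, and let $\mcH$ be the family of missing sets avoiding $u$. Then $|\mcH|\le2D_{s-1}+t=O(D_{s-1})$. Each edge containing $u$ is disjoint from at least $D_{s-1}$ members of $\mcH$, by Kleitman's theorem. Let $A,A'$ be independent random edges containing $u$. By Cauchy--Schwarz, the expected number of members of $\mcH$ disjoint from both is at least $D_{s-1}^2/|\mcH|=\Omega(D_{s-1})$. With $w=|A'\setminus A|$, this number is at most
\[\binom{n-k-w}k\le(s-1)\Big(1-\frac1{s-1}\Big)^wD_{s-1}.\]
So for some constant $w_0$, we have $w\le w_0$ with probability $\Omega(1)$. Given $A$, there are only $n^{O(1)}$ sets $A'$ with $w\le w_0$. Thus $t=n^{O(1)}=o(D_{s-1})$.
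\end{proof}

\subsection{The edges at a vertex of small degree}
\begin{proof}[Proof of Proposition~\ref{prop:three}]
A counterexample has $m<D_3+D_2-k$, so it satisfies the hypotheses of Lemma~\ref{lem:t}. Let $u$ have minimum degree $t$, so $1\le t=o(D_2)$. The family $\mcH$ of missing sets avoiding $u$ has size less than $D_2+t-k$. Each edge containing $u$ is disjoint from at least $D_2$ members of $\mcH$. Hence $t>k$, and each such edge meets fewer than $t$ members of $\mcH$. Since $t>k$, the edges containing $u$ do not all lie in one $(k+1)$-set. So some three of them cover at least $k+2$ vertices, and
\[D_2\le|\mcH|\le\binom{2k-2}k+3t\le\big(\tfrac12+o(1)\big)D_2,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hall} for $k\ge k_0$]
Consider a counterexample, and let $u$ have minimum degree $t\ge2$. Lemma~\ref{lem:t} applies. Choose edges $A,A'\ni u$ with $w=|A'\setminus A|\ge1$ as large as possible. The family $\mcF-A$ has no perfect matching, and the number of its missing sets that meet a set $S$ is at most
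\[m(S\cup\{u\})-(D_s-t)\le T(s-1,|S|)+t.\]
As $s-1\ge3$, we may apply Lemma~\ref{lem:posa} to $\mcF-A$ if $k=O(s)$, and Lemma~\ref{lem:stab} if $k/s\to\infty$. We obtain a vertex $v$ of degree $o(D_{s-1}/s)$ in $\mcF-A$. Similarly there is such a vertex $v'$ in $\mcF-A'$. Let $N$ be the number of $k$-sets that contain $v$ and $v'$ and avoid $A\cup A'$. Then
\begin{equation}\label{eq:three}
m(\{u,v,v'\})\ge D_s-t+2D_{s-1}-N-o(D_{s-1}/s).
\end{equation}

Suppose $v\ne v'$. Then $N\le D_{s-1}/(s-1)$, and the left side of \eqref{eq:three} is at most $D_s+D_{s-1}+D_{s-2}$. By \eqref{eq:decay},
\[1-e^{-(k-1)/(s-1)}\le\frac t{D_{s-1}}+\frac{1+o(1)}{s-1}.\]
If $s\to\infty$, the left side is $\omega(1/s)$ and the right side is $O(1/s)$. If $s$ is constant, the left side tends to $1$ and the right side is at most $1/3+o(1)$. Both are impossible.

So $v=v'$. Now $N=\binom{n-k-w-1}{k-1}\le e^{-w/(2s)}D_{s-1}$, and the left side of \eqref{eq:three} is at most $D_s+D_{s-1}$. Thus
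\begin{equation}\label{eq:w}
\tfrac14\min\{1,w/s\}\le1-e^{-w/(2s)}\le\frac t{D_{s-1}}+o(1/s).
\end{equation}
The right side is both $o(1)$ and $O(1/s)$, so $w=O(1)$. By the choice of $w$, this means that $t=n^{O(1)}$. Since $D_{s-1}\ge(s-1)^{k-1}$, the right side of \eqref{eq:w} is in fact $o(1/s)$. This contradicts $w\ge1$.
\end{proof}

\section{$k$ small}\label{sec:small}
It remains to prove Proposition~\ref{prop:hall} for each of the finitely many $k$ with $3\le k<k_0$. The main step is the following.

\begin{prop}\label{prop:cover}
For every $k\ge3$ there is $\eta>0$ such that the following holds. Suppose that every vertex has degree at least $2$, that $|L|\le\eta s$, and that $m(S)\le T(s,|S|)+\iota$ for all $S\subset L$. Then some matching covers $L$.
\end{prop}

To deduce Proposition~\ref{prop:hall}, assume $\eta\le1/(4k)$, and let $L$ consist of the first $l=\lfloor\eta s\rfloor$ vertices in a greedy order. Cover $L$ by at most $l$ disjoint edges. By \eqref{eq:greedy}, each uncovered vertex lies in at most $m/(l+1)\le bD_s/(\eta s)\le D_s/(C\eta)$ missing sets avoiding $L$. Also $D_{s-l}\ge D_s/2$. So if $C\ge2/(c_0\eta)$, Theorem~\ref{thm:dirac} gives a perfect matching of the uncovered vertices.

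We now prove Proposition~\ref{prop:cover}. Put $r=k-1$, and let $c$ be a small absolute constant with $1/c$ an integer. In this section, $o(\cdot)$ refers to $\eta\to0$ with $k$ and $c$ fixed. Let $e(S)$ be the number of edges meeting $S$. For $S\subset L$ of size $d\ge1$, the hypothesis says that $e(S)\ge U_d-\iota$, where
\begin{equation}\label{eq:U}
U_d=d+\sum_{i=0}^{d-1}\left(\binom{n-i-1}r-\binom{n-ki-1}r\right)\ge1+r\binom d2\binom{n-kd}{k-2}.
\end{equation}
When $k=3$, the $i$th summand is $i(2n-4i-3)$, and we get
\begin{equation}\label{eq:U3}
U_d=d(d-1)\Big(n-\frac{3d}2\Big)+\binom{d-1}3+1\ge d(d-1)n-\frac43d^3.
\end{equation}
For $d=b$, the first term is the number of members of $\mc E'$ meeting $[b]$, while $U_b-1$ members of $\mc E^*(3,n,b)$ meet $\{v_1,\dots,v_b\}$.

\subsection{Passing to a graph}
An \textit{$R$-kernel} is either an edge, or a set of one or two vertices contained in $R$ edges that are otherwise pairwise disjoint. In a collection of at most $R/k$ disjoint sets of size at most $k$, any $R$-kernel can be enlarged to an edge while keeping the sets disjoint. An \textit{$R$-cover} of $P$ is a collection of disjoint $R$-kernels, each meeting $P$, whose union contains $P$. Its \textit{cost} is the number of vertices outside $P$ that it contains. Single vertices can be covered by edges, so it suffices to prove the following stronger statement.

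\begin{claim}\label{claim:cost}
Every $P\subset L$ of size $q\ge2$ has a $(kq/c)$-cover of cost at most $(r-c)q$.
\end{claim}

Let $P$ be a minimal counterexample and let $R=kq/c$. Every proper subset of $P$ is covered by a matching. Let $G$ be the graph formed by the two-element $R$-kernels that meet $P$; we refer to its edges as \textit{pairs}. Let $g(S)$ be the number of pairs meeting $S$. Call $u\in P$ \textit{free} if $\{u\}$ is an $R$-kernel.

If $u$ is not free, then at most $k^2R^2\binom n{k-3}$ edges contain $u$ and contain no pair of $G$. Indeed, by taking maximal collections of edges that are disjoint outside $u$, or outside $\{u,x\}$, we see that such an edge contains one of at most $kR$ vertices $x$, and then one of at most $kR$ further vertices. So if $S\subset P$ has no free vertex, then $e(S)\le(g(S)+o(q^2))\binom{n-2}{k-2}$. By \eqref{eq:U},
\begin{equation}\label{eq:g}
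g(S)\ge r\binom{|S|}2-o(q^2).
\end{equation}

We will use the following consequence of Tutte's theorem \cite{tutte}.

\begin{lemma}\label{lem:tutte}
Let $S$ be a minimal set of vertices of a graph $\Gamma$ that no matching covers, and let $d=|S|$. There is a set $X$ disjoint from $S$, with $|X|\le d-1$, such that at most
\[d(d-1)-\tfrac d2(d-1-|X|)-\nu\]
edges of $\Gamma$ meet $S$. Here $\nu$ is the number of nonadjacent pairs in $S\times X$.
\end{lemma}
\begin{proof}
Add a clique with at least as many vertices as $\Gamma$, making the total even, and join it to all vertices outside $S$. The new graph has no perfect matching. By Tutte's theorem, deleting some set $X'$ leaves at least $|X'|+2$ odd components. The set $X'$ cannot contain the whole clique, so all but one of these components lie in $S$. Thus, with $X=X'\cap V(\Gamma)$, the graph $\Gamma-X$ has $|X|+1$ odd components inside $S$. No matching covers their union, so this union is $S$. Each of them has at most $d-|X|$ vertices, so at most $d|X|-\nu+\frac d2(d-1-|X|)$ edges meet $S$.
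\end{proof}

We build sets $\emptyset=Q_0\subset Q_1\subset\cdots$ of non-free vertices of $P$. Suppose that $Q=Q_{i-1}$ has size at most $(1-c)q$. If $|Q|\ge\max\{2,cq\}$, call step $i$ \textit{cheap}, and let $M$ be a cover of $Q$ given by Claim~\ref{claim:cost}. Otherwise let $M$ be a matching of at most $|Q|$ edges covering $Q$, each meeting $Q$. In both cases $M$ consists of $kq$-kernels. Let $Y_i$ be its union and $y_i=|Y_i\setminus Q|$. Then $y_i\le r|Q|$, and $y_i\le(r-c)|Q|$ if the step is cheap.

No matching in $G-Y_i$ covers the non-free vertices of $P\setminus Y_i$. Otherwise we could combine it with $M$, add the uncovered free vertices as singletons, and enlarge the members of $M$ to edges. This would give an $R$-cover of $P$ of cost at most $r|Q|+(q-|Q|)\le(r-c)q$.

So let $S_i$ be a minimal set of non-free vertices of $P\setminus Y_i$ that no matching in $G-Y_i$ covers. Put $d_i=|S_i|$ and $Q_i=Q\cup S_i$, and let $X_i$ and $\nu_i$ be given by Lemma~\ref{lem:tutte}. Then
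\begin{equation}\label{eq:zeta}
\zeta_i:=d_iy_i+d_i(d_i-1)-\big(g(Q_i)-g(Q_{i-1})\big)\ge\tfrac{d_i}2(d_i-1-|X_i|)+\nu_i\ge0.
\end{equation}
Stop at the first $\ell$ with $|Q_\ell|>(1-c)q$. Summing over the steps and using \eqref{eq:g},
\begin{equation}\label{eq:slack}
\sum_{i=1}^\ell\left((r-2)\binom{d_i}2+d_i\big(r|Q_{i-1}|-y_i\big)+\zeta_i\right)=r\binom{|Q_\ell|}2-g(Q_\ell)=o(q^2).
\end{equation}
All three terms in each summand are nonnegative integers. We now split into cases according to the size of $P$.

\subsection{$P$ small}
Suppose $q\le1/c$. Then $Q_\ell=P$, and every term in \eqref{eq:slack} vanishes. So no step is cheap, and $Q=Q_{\ell-1}$ has at most one vertex. Put $S=S_\ell=P\setminus Q$ and $d=|S|$; if $d\ge2$, then $k=3$. Since $\zeta_\ell=0$, every vertex of $S$ is adjacent in $G$ to all of $Z=X_\ell\cup(Y_\ell\setminus Q)$. This set is disjoint from $P$ and has size $r|Q|+d-1$. Call an edge $F$ \textit{extra} if it avoids $Q$ and $|F\cap S|>|F\cap Z|$.

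First let $Q=\emptyset$, so that $d=q\ge2$ and $k=3$. If there were an extra edge $F$, we could match $S\setminus F$ into $Z\setminus F$, for a cover of cost at most $q+1\le(2-c)q$. So every edge meeting $P$ has exactly one vertex in $S$ and at least one in $Z$. Thus $e(P)\le q(q-1)(n-3q/2)$, contradicting \eqref{eq:U3}.

Now let $Q=\{u\}$. If some edge $A\ni u$ had fewer than $r$ vertices in $Z$, we could match $S\setminus A$ into $Z\setminus A$, for a cover of cost at most $r+d\le(r-c)q$. So all edges containing $u$ lie in $Z\cup\{u\}$. There are at least two of them, so $d\ge2$. Hence $k=3$ and $|Z|=q=d+1\ge3$.

If an extra edge were disjoint from an edge containing $u$, these two edges and some pairs would form a cover of cost at most $q+2\le(2-c)q$. So each extra edge consists of two vertices of $S$ and a vertex of $Z$ common to all edges containing $u$. There is at most one such common vertex, and if there is one, then $u$ has degree at most $d$. Either way, at most $d+\binom d2=\binom q2$ edges are extra or contain $u$. Therefore
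\[e(P)\le\binom q2+(q-1)\left(q(n-2q)+\binom q2\right)=q(q-1)\Big(n-\frac{3q}2\Big),\]
again contradicting \eqref{eq:U3}.

\subsection{$P$ large}
Suppose $q>1/c$, and let $i$ be least with $|Q_i|\ge2cq$. All later steps are cheap, so \eqref{eq:slack} gives $2c^2q(|Q_\ell|-|Q_i|)=o(q^2)$. Hence $d_i\ge(1-4c)q$. The first term in \eqref{eq:slack} now forces $r=2$, so the proof is complete for $k\ge4$.

Let $k=3$. By \eqref{eq:zeta} and \eqref{eq:slack}, $|X_i|\ge(1-6c)q$ and $\nu_i=o(q^2)$. Put $Z=X_i\setminus P$, and let $P'$ consist of the vertices of $P$ that are adjacent in $G$ to all but at most $cq$ vertices of $Z$. Then
\[(1-10c)q\le|Z|\le q,\qquad|P'|\ge(1-5c)q.\]

\begin{claim}\label{claim:nomatch}
No matching of edges covers $P$.
\end{claim}
\begin{proof}
Otherwise, take an $R$-cover of $P$ of least cost; this cost exceeds $(2-c)q$. Call a member \textit{lonely} if it is an edge with just one vertex in $P$. A lonely member contributes $2$ to the cost, and any other member $J$ contributes at most $|J\cap P|$. So fewer than $cq$ vertices of $P$ lie in members that are not lonely.

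Let $P''$ be the set of vertices of $P'$ in lonely members. The members avoiding $P''$ contain at most $18cq$ vertices in all. Each $u\in P''$ has at least $(1-11c)q>18cq$ neighbors in $Z$. All of them are covered, since otherwise we could replace the member containing $u$ by a pair. So $u$ has a neighbor $x_u\in Z$ in the member containing some $\pi(u)\in P''$. Along a cycle of the map $\pi$, replace the lonely members by the pairs $\{u,x_u\}$. This lowers the cost, a contradiction.
\end{proof}

Let $G'\supset G$ be the graph of two-element $3q$-kernels that meet $P$. By Claim~\ref{claim:nomatch}, $P$ has no $3q$-cover. In particular no vertex of $P$ is a $3q$-kernel, since the rest of $P$ is covered by a matching. Repeat the construction of the sets $Q_i$ with $G'$ in place of $G$, always taking $M$ to be a matching of edges. As $P$ has no $3q$-cover, we can continue until $Q_i=P$. Step $i$ accounts for at most $2d_i|Q_{i-1}|+d_i(d_i-1)$ pairs, so
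\begin{equation}\label{eq:Gprime}
G'\text{ has at most }q(q-1)\text{ pairs.}
\end{equation}

In the rest of the proof, implied constants are absolute and do not depend on $c$. Call an edge $F$ \textit{extra} if $|F\cap P|>|F\cap Z|$. Cover $P\setminus P'$ by a matching $M_0$ of at most $5cq$ edges. Suppose that $M_0$ could be extended by $\lceil21cq\rceil$ disjoint extra edges. Then $Z$ would have at least $-10cq-10cq+21cq=cq$ more uncovered vertices than $P$. We could greedily match the uncovered vertices of $P$, which lie in $P'$, into $Z$, contrary to Claim~\ref{claim:nomatch}. So a maximal extension has $O(cq)$ edges, and some set of $O(cq)$ vertices meets every extra edge.

Finally we count the edges meeting $P$. Put $W=P\cup Z$, and call an edge \textit{light} if it contains no pair of $G'$.
\begin{enumerate}
\item Inside $W$ there are $O(cq^3)$ extra edges. Every other edge inside $W$ that meets $P$ has one vertex in $P$ and two in $Z$, so there are at most $q^3/2$ of them.
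\item Any two vertices, at least one of them in $P$, lie in fewer than $3q$ light edges. A vertex of $P$ lies in $O(q^2)$ light edges, by the argument preceding \eqref{eq:g} with $3q$ in place of $R$. So every vertex lies in $O(q^2)$ light edges meeting $P$, and there are $O(cq^3)$ light extra edges. Any other light edge meeting $P$ contains one of the at most $6cq^2$ nonadjacent pairs in $P\times Z$, so there are $O(cq^3)$ of these as well.
\item Each remaining edge contains a pair of $G'$ and is not contained in $W$. A pair lies in at most $n$ such edges, and in at most $n-|W|$ of them if it is inside $W$. At least $(1-O(c))q^2$ pairs are inside $W$, and $|W|\ge(2-10c)q$. By \eqref{eq:Gprime}, there are at most $q(q-1)n-(2-O(c))q^3$ such edges.
\end{enumerate}
In total, $e(P)\le q(q-1)n-(\frac32-O(c))q^3$. Since $\frac32>\frac43$, this contradicts \eqref{eq:U3} when $c$ is small. This proves Claim~\ref{claim:cost} and Proposition~\ref{prop:cover}, and so completes the proof of Theorem~\ref{thm:main}.

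\section{Concluding remarks}
For $k\ge3$, Theorem~\ref{thm:main} leaves Question~\ref{q:main} open only when $k<k_0$ and $s<Cb$. For each fixed $b$, these are finitely many pairs $(k,s)$. The constants that come out of our proof are very large. In particular, we do not obtain the threshold $s\ge6$ that Frankl \cite{frankl-main} conjectured for $b=2$, except when $k\ge k_0$.

For $k=3$, a condition of the form $s\ge Cb$ cannot be avoided. Fix a set $Y$ of $s+1$ vertices, and take all $k$-sets with at most one vertex in $Y$. This family has no perfect matching and no blocking set of size less than $s$. When $k=3$, its missing sets have density $7/27+o(1)$ as $s\to\infty$, whereas those of $\mc E^*(3,n,b)$ have density $\frac13(1-(1-b/s)^3)+o(1)$. So it is the larger family when $b\ge0.4s$ and $s$ is large. When $k=4$, its missing sets have density $67/256+o(1)$, slightly more than the density $1/4+o(1)$ for $\mc E^*(4,n,s)$. We have not been able to answer the following.

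\begin{question}
Does Theorem~\ref{thm:main} hold with $k_0=4$?
\end{question}

\begin{thebibliography}{99}
\bibitem{bclm} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, Correlation and Brascamp--Lieb inequalities for Markov semigroups, \textit{Int. Math. Res. Not.} (2011); arXiv:0907.2858.
\bibitem{cll} E. Carlen, E. H. Lieb and M. Loss, An inequality of Hadamard type for permanents, \textit{Methods Appl. Anal.} 13 (2006), 1--17.
\bibitem{daykin-haggkvist} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \textit{Bull. Austral. Math. Soc.} 23 (1981), 103--109.
\bibitem{ferber-jain} A. Ferber and V. Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, arXiv:1903.12207.
\bibitem{filmus} Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, \textit{Chicago J. Theoret. Comput. Sci.} (2016); arXiv:1410.7834.
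\bibitem{frankl-shifting} P. Frankl, The shifting technique in extremal set theory, in \textit{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, 81--110.
\bibitem{frankl-main} P. Frankl, On non-trivial families without a perfect matching, \textit{European J. Combin.} 84 (2020).
\bibitem{godsil-meagher} C. Godsil and K. Meagher, \textit{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.
\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{kleitman} D. J. Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, \textit{J. Combin. Theory} 5 (1968), 157--163.
\bibitem{singhal} M. Singhal, Families with no perfect matchings, \textit{Combinatorial Theory} 1 (2021); arXiv:2008.08792.
\bibitem{tutte} W. T. Tutte, The factorization of linear graphs, \textit{J. London Math. Soc.} 22 (1947), 107--111.
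\bibitem{wen-lv} J. Wen and B. Lv, Counting nonnegative $k$-sums: the Manickam--Mikl\'os--Singhi conjecture and beyond, arXiv:2612.12625.
\end{thebibliography}

\end{document}
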